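# Bounded supermultiplicativity from a largest term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui and Rosenfeld proved that a language whose forbidden factors satisfy a strict Golod–Shafarevich condition is boundedly supermultiplicative. Their proof rests on an inductive lower bound for the ratios $a_{n+1}/a_n$ of the word counts. We show that no such bound is needed: it suffices to apply one counting inequality at an index where $a_n/x^n$ is largest. The proof is short and gives an explicit constant. The same argument improves a theorem of Pavlov and extends the result for square-free words from five letters to four.

## 1. Introduction

Let $A$ be a finite alphabet with $q$ letters and let $F\subseteq A^+$. Let $a_n$ be the number of *$F$-free* words of length $n$, that is, words with no factor in $F$. Thus $a_0=1$, and we put $a_n=0$ for $n<0$. Since $a_{n+m}\le a_na_m$ for $n,m\ge0$, Fekete's lemma shows that the growth rate $\alpha=\lim a_n^{1/n}$ exists and that
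$$a_n\ge\alpha^n\qquad(n\ge0).$$
For $x>0$ put
$$\omega(x)=x+\sum_{f\in F}x^{1-|f|},\qquad \theta(x)=\sum_{f\in F}(|f|-1)\,x^{-|f|},$$
where the value $+\infty$ is allowed.

### Previous results

Pavlov [4, Theorem 4.3] proved that if $\sum_{f\in F}|f|\beta^{-|f|}<1/36$ for some $0<\beta<\alpha^2/q$, then the subshift defined by $F$ has fewer than $4\alpha^n$ words of length $n$ for all large $n$.

The main theorem of Bui and Rosenfeld [1, Theorem 2] is the following.

> If $\omega(\beta)<q$ for some $\beta>1$, then there is $C>0$ such that $a_{n+m}\ge C\,a_na_m$ for all $n,m\ge0$.

Their proof is the simplest that we know in the literature. It has three stages.

1. A count of one-letter extensions and a strong induction show that $\omega(\beta)\le q$ implies the *ratio bound* $a_{n+1}\ge\beta a_n$ for all $n$. This argument comes from Rosenfeld [5], and is related to those of Golod and Shafarevich [2] and Miller [3].
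2. A second count, of concatenations, turns the ratio bound into $a_{n+m}\ge(1-\theta(\beta))\,a_na_m$.
3. This constant may be negative for the given $\beta$. A case analysis of the set $\{x:\omega(x)\le q\}$, using convexity, supplies another $\beta$ for which it is positive.

The bound $a_n\le\alpha^n/(1-\theta(\beta))$ then follows from a second, supermultiplicative, application of Fekete's lemma.

### What is new

We give a simpler proof of their theorem, in the following explicit form.

**Theorem 1.** *Suppose that $\delta:=q-\omega(\beta)>0$ for some $\beta>1$, and put $K=(q-\beta)/\delta$. Then for all $n,m\ge0$,*
$$\alpha^n\le a_n\le K\alpha^n\qquad\text{and}\qquad a_{n+m}\ge K^{-2}a_na_m .$$

The proof is the whole of Section 2. From [1] it keeps the concatenation count, which we prove again, and the observation that $\omega$ is convex. It needs no ratio bound, no induction, no separate count of one-letter extensions, no change of $\beta$, and no second application of Fekete's lemma.

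These are replaced by one step: for $x>\alpha$, take the largest term of the sequence $a_n/x^n$. Selecting the maximum term of a power series is a classical device in function theory. Pavlov [4] also selects favourable indices, but he uses a parameter below $\alpha$ and needs the Pliss lemma to find enough of them. With a parameter above $\alpha$, one index suffices.

Sections 3 and 4 are not needed for Theorem 1. Section 3 recovers the explicit constants of [1] and sharpens the upper bound on $a_n$. Section 4 treats square-free words over four letters.

## 2. Proof of Theorem 1

**The count.** There are $a_na_m$ words $uv$ with $u$ and $v$ both $F$-free, of lengths $n$ and $m$. Exactly $a_{n+m}$ of them are $F$-free. In each of the others, some $f\in F$ occupies the last $|f|-j$ letters of $u$ and the first $j$ letters of $v$, where $1\le j\le |f|-1$. What remains of $u$ and of $v$ is $F$-free. Hence, for all $n,m\ge0$,
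$$a_na_m\le a_{n+m}+\sum_{f\in F}\ \sum_{j=1}^{|f|-1}a_{n-|f|+j}\,a_{m-j}.\tag{1}$$

**The largest term.** Let $x>\alpha$. The sequence $b_k=a_k/x^k$ tends to $0$, so it has a largest term $b_n=M\ge b_0=1$. Take this $n$ in (1) and divide by $Mx^{n+m}$. Since $b_{n+m}\le M$ and $b_{n-|f|+j}\le M$, we get
$$b_m\le1+\sum_{f\in F}x^{-|f|}\sum_{j=1}^{|f|-1}b_{m-j}\qquad(m\ge0).\tag{2}$$
For $m=1$, this says that $a_1\le x+\sum_{f\in F,\,|f|\ge2}x^{1-|f|}$. As $q-a_1$ is the number of one-letter words in $F$, this is
$$q\le\omega(x).\tag{3}$$
For $m=n$, inequality (2) gives
$$M\le1+\theta(x)M.\tag{4}$$

**Conclusion.** Inequality (3) holds for every $x>\alpha$ and fails at $\beta$, so $\beta\le\alpha<x$. The function $\omega$ is finite and convex on $[\beta,\infty)$. Its series is a power series in $1/x$, so termwise differentiation gives $\omega'(x)=1-\theta(x)$ for $x>\beta$. Using (3), convexity and (4) in turn,
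$$\delta\ \le\ \omega(x)-\omega(\beta)\ \le\ (x-\beta)\bigl(1-\theta(x)\bigr)\ \le\ \frac{x-\beta}{M}.$$
Thus $a_k\le Mx^k\le\frac{x-\beta}{\delta}\,x^k$ for every $k\ge0$. Letting $x\downarrow\alpha$ and using $\alpha\le q$ gives $a_k\le K\alpha^k$. Finally, for all $k,l\ge0$,
$$a_ka_l\le K^2\alpha^{k+l}\le K^2a_{k+l}.\qquad\blacksquare$$

## 3. The constants

Inequality (4) was proved for an arbitrary $F$. On its own it gives the following criterion.

**Theorem 2.** *If $\alpha>0$ and $\theta(\alpha)<1$, then for all $n\ge0$,*
$$\alpha^n\le a_n\le\frac{\alpha^n}{1-\theta(\alpha)}.$$

*Proof.* For $x>\alpha$ we have $\theta(x)\le\theta(\alpha)$, so (4) gives $a_k/x^k\le M\le1/(1-\theta(\alpha))$ for all $k$. Let $x\downarrow\alpha$. $\blacksquare$

This strengthens both earlier upper bounds.

- Corollary 4 of [1] gives $a_n\le\alpha^n/(1-\theta(\beta))$ when $\theta(\beta)<1$ and $a_{n+1}\ge\beta a_n$ for all $n$. Theorem 2 replaces the ratio hypothesis by its consequence $\alpha\ge\beta$. Its constant is at least as good, because $\theta(\alpha)\le\theta(\beta)$.
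- Pavlov's hypothesis gives $\beta<\alpha$, and hence $\theta(\alpha)<1/36$. So his constant $4$ becomes $36/35$, and the bound holds for every $n$.

**Sharpness.** Let $q\ge2$ and $F=\{01\}$. Then $a_{n+1}=qa_n-a_{n-1}$, so $\alpha+\alpha^{-1}=q$ and
$$a_n/\alpha^n=1+\alpha^{-2}+\dots+\alpha^{-2n},\qquad\theta(\alpha)=\alpha^{-2}.$$
For $q\ge3$, the ratio $a_n/\alpha^n$ tends to the constant of Theorem 2. For $q=2$, we have $\theta(\alpha)=1$ and the ratio is unbounded.

**The supermultiplicativity constant of [1].** Theorem 3 of [1] gives the constant $1-\theta(\beta)$, which can be larger than $K^{-2}$. For completeness, we read it off from (1), together with the ratio bound. This proposition is not new, and the proof of (b) is the one in [1].

**Proposition 3** ([1, Theorems 1 and 3]). *Let $\beta>1$.*

*(a) If $\omega(\beta)\le q$, then $a_{k+1}\ge\beta a_k$ for all $k\ge0$.*

*(b) If $a_{k+1}\ge\beta a_k$ for all $k\ge0$ and $\theta(\beta)<1$, then $a_{n+m}\ge(1-\theta(\beta))\,a_na_m$ for all $n,m\ge0$.*

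*Proof.* (a) Put $b_k=a_k/\beta^k$. Fix $N$, and let $b_n$ be the last largest term among $b_0,\dots,b_N$. Suppose that $n<N$, so that $b_{n+1}<b_n$. The derivation of (3) uses the maximality of $b_n$ only among $b_0,\dots,b_{n+1}$. It therefore applies with $x=\beta$ and gives the strict inequality $q<\omega(\beta)$, a contradiction. So $n=N$ for every $N$, and $(b_k)$ is nondecreasing.

(b) In (1), each product $a_{n-|f|+j}\,a_{m-j}$ is at most $\beta^{-|f|}a_na_m$. $\blacksquare$

## 4. Square-free words over four letters

Bui and Rosenfeld proved that the language of square-free words over $q\ge5$ letters is boundedly supermultiplicative [1, Corollary 13]. Their constant is positive only when the ratio bound holds with $\beta>3$, which is impossible for $q=4$.

Because our argument needs no ratio bound, it can use any known lower bound on $\alpha$. Shur [6] computed that the growth rate of square-free words over four letters is $2.6215080$, to seven decimal places. We use only $\alpha\ge2.62$, together with the symmetry between the letters.

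**Theorem 4.** *Let $a_n$ be the number of square-free words of length $n$ over four letters, and let $\alpha$ be its growth rate. Then for all $n,m\ge0$,*
$$\alpha^n\le a_n\le11\,\alpha^n\qquad\text{and}\qquad a_{n+m}\ge a_na_m/121 .$$

*Proof.* Let $x>\alpha$, and let $M=a_n/x^n$ be the largest term as before. Fix $\ell\ge1$ and $1\le i\le2\ell-1$. We count the pairs $(u,v)$ of square-free words of length $n$ such that $uv$ contains a square $ww$ with $|w|=\ell$ and with exactly $i$ of its letters in $u$. Reversing $uv$ exchanges $i$ and $2\ell-i$, so we may assume that $i\le\ell$.

The word $v$ begins with the last $\ell-i$ letters of $w$, followed by $w$. It is therefore determined by its suffix of length $n-\ell+i$, which leaves at most $a_{n-\ell+i}$ choices.

Given $v$, the last $i$ letters of $u$ are known. So $u$ is determined by its prefix of length $n-i+1$, and the last letter of that prefix is prescribed. By symmetry between the four letters, this leaves at most $a_{n-i+1}/4$ choices.

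There are thus at most $\frac14M^2x^{2n+1-\ell}$ such pairs. Summing over $\ell$ and $i$ gives
$$a_n^2\le a_{2n}+\frac{M^2x^{2n}}4\sum_{\ell\ge1}(2\ell-1)\,x^{1-\ell}.$$
The sum decreases in $x$ and equals $x(x+1)/(x-1)^2$. At $x=2.62$ it is less than $3.62$, and $3.62<40/11$. Dividing by $Mx^{2n}$, we obtain $M\le1+\frac{10}{11}M$, so $M\le11$.

Letting $x\downarrow\alpha$ gives $a_k\le11\,\alpha^k$ for all $k\ge0$. Hence $a_ka_l\le121\,\alpha^{k+l}\le121\,a_{k+l}$ for all $k,l\ge0$. $\blacksquare$

This argument does not settle the case of three letters.
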